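\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Strong Haagerup Inequalities]
{Strong Haagerup Inequalities without Counting Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Brannan's strong Haagerup inequality for families of operators whose joint $\ast$-distribution is invariant under free complexification and the hyperoctahedral quantum groups. The moments of a homogeneous polynomial $T$ of degree $d$ are dominated, term by term, by those of an explicit operator on a full Fock space, whose norm is estimated by Pythagoras' theorem. Free cumulants, the enumeration of non-crossing partitions and the Weingarten formula are not used. The argument gives the sharper bound $\|T\|_p \le (10\sqrt{d+1})^{1-2/p}(\|x\|_p/\|x\|_2)\|T\|_2$ for $p \in 2\N \cup \{\infty\}$, where $x$ is any member of the family, and it also applies to bi-invariant arrays.
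\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be the left regular representation of the free group $\F_n$. Haagerup's inequality \cite[Lemma 1.4]{Ha} states that $\|\lambda(f)\| \le (d+1)\|f\|_2$ for every function $f$ supported on the words of length $d$. Kemp and Speicher \cite{KeSp} discovered that $d+1$ can be replaced by $\sqrt{e(d+1)}$ if these words contain no inverses of the generators. They also proved such a \textit{strong Haagerup inequality}, with growth $\sqrt d$, for $\ast$-free identically distributed R-diagonal operators, and de la Salle \cite{dS} extended it to operator coefficients. Brannan then showed that freeness can be replaced by a quantum symmetry. (The terminology is explained in Section \ref{section_prelims}.)

\begin{thm} \cite[Theorem 1.4]{Br} \label{thm_Br}
Let $\{x_r\}_{r \in \Lambda}$ be a family in a tracial C$^\ast$-probability space $(\mathcal A, \varphi)$ which is $H^+$-invariant and invariant under free complexification, and let $x \neq 0$ be one of its members. If $p \in 2\N \cup \{\infty\}$ and
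\begin{equation} \label{eqn_T}
T = \sum_{i:[d] \to \Lambda} a_i\, x_{i(1)}x_{i(2)}\cdots x_{i(d)}
\end{equation}
is a finite sum with $a_i \in \C$, then
$$\|T\|_2 \le \|T\|_p \le 4^5 (3e)^2\sqrt{e}\,\frac{\|x\|_p^2}{\|x\|_2^2}\sqrt{d+1}\,\|T\|_2.$$
\end{thm}

The proof in \cite{Br} expands $\varphi((TT^*)^m)$ in free cumulants. It relies on the Weingarten formula for $H_n^+$, on bounds for the M\"obius function of the non-crossing partitions, on the Fuss--Catalan count of certain pairings, and on a structure theorem of de la Salle \cite[Theorem 1.5]{dS}; further partition counts then control the sums over indices. More recently, Kemp and Miyagawa \cite{KeMi} gave a non-combinatorial proof of the strong Haagerup inequality for circular and $q$-circular systems, by an induction on the degree carried out in Fock space. Their argument starts from the realization of these particular variables by creation and annihilation operators, and it estimates the operator norm. We know of no earlier proof of Theorem \ref{thm_Br} other than the original one.

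In this paper we prove the following statement. Since $\|x\|_p \ge \|x\|_2$, it contains Theorem \ref{thm_Br}.

\begin{thm} \label{thm_intro}
Under the hypotheses of Theorem \ref{thm_Br},
$$\|T\|_2 \le \|T\|_p \le \big(10\sqrt{d+1}\big)^{1-2/p}\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2.$$
\end{thm}

Apart from the definitions, the proof needs only H\"older's inequality and Pythagoras' theorem. Free complexification allows us to take the $d$ factors of each monomial from $d$ free copies of the family, which we call colors. We then make two observations.
\begin{enumerate}
\item[(A)] The moments of the colored variables are dominated by those of explicit operators with nonnegative matrix entries, acting on strings of colored symbols.
\item[(B)] In this model $T$ becomes a sum of $2d+1$ operators. Each one removes a prefix with \textit{descending} colors from a string and writes a prefix with \textit{ascending} colors. The rest of the string cannot continue both runs. This makes the summands orthogonal, either at the input or at the output, and produces the factor $\sqrt{d+1}$.
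\end{enumerate}

Several ingredients are borrowed. The passage to a dominating model with nonnegative cumulants goes back to \cite{KeSp}. The expansion used for (A) is a form of the known expression of free mixed moments through Boolean cumulants \cite{JeLi, FMNS}. The model is built from creation, gauge and annihilation operators, as in \cite[Lecture 13]{NiSp}. The decomposition into $2d+1$ terms is that of Ricard and Xu \cite[Section 2]{RiXu}, who sum them by the triangle inequality. Orthogonality in Fock space is also the source of $\sqrt d$ in \cite{KeMi}, which is the work closest to (B). What we believe to be new is the choice of the model, which treats all even $p$ at once, and the dichotomy in (B), which requires no induction. Everything that we use from these sources is proved below.

Section \ref{section_prelims} contains the definitions and three short lemmas. Theorem \ref{thm_intro} is proved in Section \ref{section_main}. In Section \ref{section_arrays} we observe that the same proof covers bi-invariant arrays, and hence the free unitary quantum groups.

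\section{Preliminaries and Notation} \label{section_prelims}

We write $[n] = \{1, \ldots, n\}$ and identify functions $[d] \to [n]$ with elements of $[n]^d$.

\subsection{Noncommutative Probability Spaces and Free Complexification}

A \textit{tracial C$^\ast$-probability space} $(\mathcal A, \varphi)$ is a unital C$^\ast$-algebra with a faithful tracial state. The norms $\|b\|_q = \varphi((bb^*)^{q/2})^{1/q}$, $q \ge 1$, satisfy H\"older's inequality and $\|b^*\|_q = \|b\|_q$, and they increase to $\|b\|_\infty = \|b\|_{\mathcal A}$. An element $b$ is \textit{centered} if $\varphi(b) = 0$. Two unital $\ast$-subalgebras are \textit{free} if every product of centered elements, taken alternately from the two, is centered. A \textit{Haar unitary} is a unitary $z$ with $\varphi(z^k) = 0$ for all $k \ne 0$.

\begin{defn}
A family $\{x_r\}_{r \in \Lambda}$ is \textit{invariant under free complexification} if it has the same joint $\ast$-moments as $\{zx_r\}_{r \in \Lambda}$, where $z$ is a Haar unitary $\ast$-free from the family.
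\end{defn}

The choice of $z$ is immaterial. Replacing $\mathcal A$ by its reduced free product with $C(\T)$, we may assume that such a $z$ lies in $\mathcal A$.

\subsection{The Hyperoctahedral Quantum Group}

A \textit{cubic unitary} is a unitary matrix $[u_{rt}]$ over a unital C$^\ast$-algebra whose entries are self-adjoint, and in which any two entries at different places of one row, or of one column, have product zero. The quantum group $H_n^+$ is given by the universal $n \times n$ cubic unitary \cite{BaBiCo}. Its invariant distributions can therefore be defined as follows.

\begin{defn}
The tuple $\{x_r\}_{r=1}^n$ is \textit{$H_n^+$-invariant} if
\begin{equation} \label{eqn_inv}
\varphi\big(x_{i(1)}^{\epsilon(1)}\cdots x_{i(s)}^{\epsilon(s)}\big)1 = \sum_{j:[s] \to [n]} u_{i(1)j(1)}\cdots u_{i(s)j(s)}\,\varphi\big(x_{j(1)}^{\epsilon(1)}\cdots x_{j(s)}^{\epsilon(s)}\big)
\end{equation}
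for every $n \times n$ cubic unitary $[u_{rt}]$ and all $s \in \N$, $i:[s] \to [n]$, $\epsilon:[s] \to \{1,\ast\}$. A family is \textit{$H^+$-invariant} if, for every $n$, each of its $n$-element subfamilies is $H_n^+$-invariant.
\end{defn}

Let $G = \langle g_1, \ldots, g_n \mid g_r^2 = e\rangle$ be the free product of $n$ copies of $\Z_2$, with left regular representation $\lambda$. A \textit{letter} is one of the $2n$ symbols $x_r, x_r^*$, and a \textit{word} is a nonempty finite sequence of letters. A word also stands for the corresponding product in $\mathcal A$. Put $g(x_r) = g(x_r^*) = g_r$, and extend $g$ multiplicatively to words.

\begin{lem} \label{lem_grading}
If $\{x_r\}_{r=1}^n$ is $H_n^+$-invariant, then the $x_r$ all have the same $\ast$-distribution, and $\varphi(w) = 0$ for every word $w$ with $g(w) \ne e$. In particular, the $x_r$ are centered and $\varphi(x_rx_t^*) = 0$ for $r \ne t$.
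\end{lem}

\begin{proof}
Permutation matrices are cubic unitaries, which gives the first claim. So is the diagonal matrix with entries $\lambda(g_1), \ldots, \lambda(g_n)$, and for this matrix (\ref{eqn_inv}) reads $\varphi(w)1 = \varphi(w)\lambda(g(w))$.
\end{proof}

\subsection{Two Norm Estimates}

\begin{lem} \label{lem_pyth}
If the Hilbert space operators $M_1, \ldots, M_t$ have pairwise orthogonal ranges, or if their adjoints do, then $\|\sum_j M_j\|^2 \le \sum_j \|M_j\|^2$.
\end{lem}

\begin{proof}
In the first case $\|\sum_j M_j\xi\|^2 = \sum_j \|M_j\xi\|^2$ for every vector $\xi$. For the second, take adjoints.
\end{proof}

The next inequality and its proof are classical \cite{Le, HaPi}.

\begin{lem} \label{lem_leinert}
For scalars or Hilbert space operators $b_1, \ldots, b_n$, we have
$$\Big\|\sum_r \lambda(g_r) \otimes b_r\Big\| \le 2\Big(\sum_r \|b_r\|^2\Big)^{1/2}.$$
\end{lem}

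\begin{proof}
Let $P_r$ be the projection of $\ell^2(G)$ onto the span of the elements whose reduced form begins with $g_r$, and let $v_r = P_r\lambda(g_r)$. Since $\lambda(g_r)P_r = (1-P_r)\lambda(g_r)$, we have $\lambda(g_r) = v_r + v_r^*$. The contractions $v_r$ have orthogonal ranges, so Lemma \ref{lem_pyth} applies to both $\sum_r v_r \otimes b_r$ and $\sum_r v_r^* \otimes b_r$.
\end{proof}

\section{Strong Haagerup Inequalities} \label{section_main}

We now prove Theorem \ref{thm_intro}, which we recall in full.

\begin{thm} \label{thm_main}
Let $\{x_r\}_{r \in \Lambda}$ be a family in a tracial C$^\ast$-probability space which is $H^+$-invariant and invariant under free complexification, and let $x \ne 0$ be one of its members. For every $T$ of the form \textup{(\ref{eqn_T})} and every $p \in 2\N \cup \{\infty\}$,
$$\|T\|_2 \le \|T\|_p \le \big(10\sqrt{d+1}\big)^{1-2/p}\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2.$$
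\end{thm}

\begin{rem}
For each $p$, the power of $d+1$ is optimal. Indeed, a standard circular element $c$ satisfies the hypotheses, with $\|c\|_p \le 2$ and $\|c^d\|_2 = 1$, while \cite[Corollary 3.2]{KeSp} gives $\|c^d\|_{2m}^{2m} = \frac1m\binom{m(d+1)}{m-1} \ge \frac1m(d+1)^{m-1}$. Taking $T = x$ shows that the power of $\|x\|_p/\|x\|_2$ cannot be lowered either.
\end{rem}

\subsection{Proof of Theorem \ref{thm_main}}

The lower bound and the case $p=2$ are trivial, and the case $p = \infty$ follows by letting $p \to \infty$. So fix $p = 2m \ge 4$. We may assume that $\Lambda = [n]$ and $\|x\|_2 = 1$. Put
$$L = 2\|x\|_p^{p/(p-2)} \ge 2, \qquad \|a\|_2 = \Big(\sum_i |a_i|^2\Big)^{1/2}.$$

\medskip\noindent\textit{Free copies.}
Let $\mathcal A_0$ be the unital $\ast$-algebra generated by the $x_r$, and let $z$ be a Haar unitary $\ast$-free from it. For each \textit{color} $k \in [d]$, put $\pi_k(b) = z^kbz^{-k}$. If $b_1, \ldots, b_t \in \mathcal A_0$ are centered and neighboring colors among $k_1, \ldots, k_t$ are distinct, then freeness gives
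\begin{equation} \label{eqn_free}
\varphi\big(\pi_{k_1}(b_1)\cdots\pi_{k_t}(b_t)\big) = \varphi\big(z^{k_1}b_1z^{k_2-k_1}b_2\cdots b_tz^{-k_t}\big) = 0.
\end{equation}
Define
$$Z_i = \pi_1(x_{i(1)})\cdots\pi_d(x_{i(d)}) = (zx_{i(1)})\cdots(zx_{i(d)})z^{-d}, \qquad R = \sum_i a_iZ_i.$$
By invariance under free complexification, $TT^*$ and $RR^*$ have the same moments. When computing $\varphi(Z_iZ_j^*)$ we may, by (\ref{eqn_free}), replace the middle factor $\pi_d(x_{i(d)}x_{j(d)}^*)$ by its trace. Repeating this gives $\varphi(Z_iZ_j^*) = \prod_k\varphi(x_{i(k)}x_{j(k)}^*) = \delta_{ij}$. Thus
\begin{equation} \label{eqn_norms}
\|T\|_2 = \|a\|_2, \qquad \|T\|_p^p = \varphi((RR^*)^m).
\end{equation}

\medskip\noindent\textit{The model.}
A \textit{string} is any finite sequence of pairs $(k,h) \in [d] \times G$, and we call $k$ the color of the pair. Let $\mathcal F$ be the Hilbert space having the strings as an orthonormal basis, including the empty string $\Omega$. For $k \in [d]$ and $r \in [n]$, define operators on $\mathcal F$ by
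$$\ell_{k,r}\,\rho = (k,g_r)\rho, \qquad \nu_{k,r}\big((k,h)\rho\big) = (k,g_rh)\rho,$$
where $\nu_{k,r}$ kills the strings that do not begin with color $k$. The adjoint $\ell_{k,r}^*$ deletes an initial pair $(k,g_r)$ and kills all other strings. On the span $\ell^2(G) \otimes \mathcal F$ of the strings beginning with color $k$, the operator $\nu_{k,r}$ acts as $\lambda(g_r) \otimes 1$. Since $g_r^2 = e$, the operators
$$Y_{k,r} = \ell_{k,r} + L\,\nu_{k,r} + \ell_{k,r}^*$$
are self-adjoint. Our model for $T$ is
$$S = \sum_i |a_i|\,Y_{1,i(1)}\cdots Y_{d,i(d)}.$$
Here are the precise forms of (A) and (B).

\begin{prop} \label{prop_A}
Let $y_j \in \{x_{r_j}, x_{r_j}^*\}$ and $k_j \in [d]$ for $1 \le j \le N$, and suppose that no color occurs more than $p$ times among the $k_j$. Then
$$\big|\varphi\big(\pi_{k_1}(y_1)\cdots\pi_{k_N}(y_N)\big)\big| \le \langle Y_{k_1,r_1}\cdots Y_{k_N,r_N}\Omega, \Omega\rangle.$$
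\end{prop}

\begin{prop} \label{prop_B}
We have $\|S\| \le (2+4L)\sqrt{d+1}\,\|a\|_2$.
\end{prop}

The theorem follows at once from these. Each color occurs exactly $p$ times in each monomial of $(RR^*)^m$, so (\ref{eqn_norms}) and Proposition \ref{prop_A} give
$$\|T\|_p^p \le \langle (SS^*)^m\Omega,\Omega\rangle \le \|S\|^{p-2}\|S^*\Omega\|^2.$$
The vector $S^*\Omega = \sum_i |a_i|\,(d,g_{i(d)})\cdots(1,g_{i(1)})$ has norm $\|a\|_2$. Since $2+4L \le 5L$, Proposition \ref{prop_B} yields
$$\|T\|_p^p \le \big(5L\sqrt{d+1}\big)^{p-2}\|a\|_2^p = \big(10\sqrt{d+1}\big)^{p-2}\|x\|_p^p\,\|T\|_2^p,$$
as required. It remains to prove the two propositions.

\subsection{Domination of Moments}

To each word $w$ we attach a centered element $w^\circ \in \mathcal A_0$, by centering after each multiplication. That is, for a letter $y$ and a word $w$ we define recursively
\begin{equation} \label{eqn_beta}
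y^\circ = y, \qquad \beta(yw) = \varphi(y\,w^\circ), \qquad (yw)^\circ = y\,w^\circ - \beta(yw)1.
\end{equation}
(The numbers $\beta(w)$ are the Boolean cumulants of the family, but we need only this definition.)

\begin{lem} \label{lem_beta}
Let $w$ be a word of length $s$, where $2 \le s \le p$. Then $\beta(w) = 0$ unless $g(w) = e$, and $|\beta(w)| \le L^{s-2}$.
\end{lem}

\begin{proof}
We claim that $v^\circ$ is always a linear combination of products of letters, possibly empty, whose image under $g$ is $g(v)$. This is clear for a letter. If it holds for $v$, then Lemma \ref{lem_grading} gives $\beta(yv) = 0$ unless $g(yv) = e$, and hence it holds for $yv$. This induction also proves the first assertion.

Centering at most doubles an $L^q$-norm. By H\"older's inequality and induction on $t$, every word $v$ of length $t < s$ therefore satisfies $\|v^\circ\|_{s/t} \le 2^{t-1}\|x\|_s^t$. Taking $t = s-1$ gives $|\beta(w)| \le 2^{s-2}\|x\|_s^s$. Finally, as $\|x\|_2 = 1$, H\"older's inequality between the exponents $2$ and $p$ gives $\|x\|_s^s \le (\|x\|_p^p)^{(s-2)/(p-2)} = (L/2)^{s-2}$.
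\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_A}]
Call a formal product $\sigma = \pi_{c_1}(w_1^\circ)\cdots\pi_{c_t}(w_t^\circ)$ a \textit{stack} if its neighboring colors $c_j$ are distinct. The empty stack is $1$, and all other stacks have trace zero by (\ref{eqn_free}). For a letter $y$, equation (\ref{eqn_beta}) gives
$$\pi_k(y)\,\sigma = \begin{cases} \pi_k(y^\circ)\,\sigma & \text{if $\sigma$ does not begin with color $k$,} \\[2pt] \pi_k((yw)^\circ)\,\sigma' + \beta(yw)\,\sigma' & \text{if } \sigma = \pi_k(w^\circ)\,\sigma'. \end{cases}$$
Call the three terms on the right a \textit{push}, a \textit{merge} and a \textit{pop}, in this order. Start from the empty stack and multiply on the left by $\pi_{k_N}(y_N), \ldots, \pi_{k_1}(y_1)$ in turn. We find that the moment in question is a sum over the sequences of $N$ moves which lead back to the empty stack. The weight of such a sequence is the product of the numbers $\beta(yw)$ at its pops.

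Fix a sequence with nonzero weight, containing $M$ merges. Every factor that is pushed is eventually popped. If it undergoes $s-2$ merges in between, then the word $yw$ at its pop has length $s$, and $s \le p$ because these $s$ moves have the same color. By Lemma \ref{lem_beta}, the weight has modulus at most $L^M$, and $g(w) = g(y)^{-1} = g(y)$ at every pop.

Now expand $\langle Y_{k_1,r_1}\cdots Y_{k_N,r_N}\Omega,\Omega\rangle$ into $3^N$ terms, all of them nonnegative. Consider the term that has $\ell$ at the pushes, $L\nu$ at the merges and $\ell^*$ at the pops. Associate a string with each stack by replacing every factor $\pi_c(w^\circ)$ with the pair $(c,g(w))$. The chosen operators $\ell$, $\nu$, $\ell^*$ carry the string of each stack to the string of the next one; at a pop this holds because $g(w) = g(y)$. So this term equals $L^M$. Different sequences of moves select different terms, and the inequality follows.
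\end{proof}

\subsection{The Norm of the Model}

\begin{proof}[Proof of Proposition \ref{prop_B}]
The operators $\nu_{k,r}$ and $\ell_{k,r}^*$ kill every string that begins with color $k+1$. Hence, in a nonzero term of the expansion of $Y_{1,i(1)}\cdots Y_{d,i(d)}$, only factors $\ell^*$ can stand to the right of a $\nu$ or an $\ell^*$. It follows that $S = \sum_{k=0}^d A_k + L\sum_{k=1}^d B_k$, where
$$A_k = \sum_{u \in [n]^k,\ v \in [n]^{d-k}} |a_{uv}|\,U_uV_v^*, \qquad B_k = \sum_{u \in [n]^{k-1},\ v \in [n]^{d-k}} U_u\Big(\sum_{r=1}^n |a_{urv}|\,\nu_{k,r}\Big)V_v^*.$$
Here $U_u = \ell_{1,u(1)}\ell_{2,u(2)}\cdots$ and $V_v^* = \ell_{k+1,v(1)}^*\cdots\ell_{d,v(d-k)}^*$, and empty products are $1$. In each sum the $U_u$ are isometries with orthogonal ranges, and so are the $V_v$. Apply Lemma \ref{lem_pyth} to the sum over $u$ and then to the sum over $v$, and apply Lemma \ref{lem_leinert} to the sum over $r$. This gives
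\begin{equation} \label{eqn_AB}
\|A_k\| \le \|a\|_2, \qquad \|B_k\| \le 2\|a\|_2.
\end{equation}

For $0 \le j \le d$, let $E_j$ be the projection onto the span of the strings whose sequence of colors has a longest common prefix of length exactly $j$ with $(d,d-1,\ldots,1)$. Define $F_j$ in the same way using $(1,2,\ldots,d)$. The $E_j$ are mutually orthogonal, and so are the $F_j$.

A string that is not killed by $A_k$ has the form $\tau\rho$, where $\tau$ has colors $d,d-1,\ldots,k+1$. For $B_k$ the same holds with colors $d,d-1,\ldots,k$. In both cases the image is a linear combination of strings $\tau'\rho$, where $\tau'$ has colors $1,2,\ldots,k$. If $\rho$ begins with color $k+1$, it does not continue the descending run of $\tau$, and $\tau\rho$ lies in the range of $E_{|\tau|}$. Otherwise it does not continue the ascending run of $\tau'$, and $\tau'\rho$ lies in the range of $F_k$. Therefore
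$$A_k = A_kE_{d-k} + F_kA_k(1-E_{d-k}), \qquad B_k = B_kE_{d-k+1} + F_kB_k(1-E_{d-k+1}).$$
In each identity, as $k$ varies, the first summands have adjoints with orthogonal ranges and the second summands have orthogonal ranges. By Lemma \ref{lem_pyth} and (\ref{eqn_AB}),
$$\Big\|\sum_{k=0}^d A_k\Big\| \le 2\sqrt{d+1}\,\|a\|_2, \qquad \Big\|\sum_{k=1}^d B_k\Big\| \le 4\sqrt d\,\|a\|_2.$$
This proves the proposition, and with it Theorem \ref{thm_main}.
\end{proof}

\section{Strong Haagerup Inequalities for Bi-Invariant Arrays} \label{section_arrays}

An array $\{x_{rt}\}_{1 \le r,t \le n}$ is \textit{$H_n^+$-bi-invariant} if, for every cubic unitary, the analogue of (\ref{eqn_inv}) holds both for the substitution $x_{rt} \mapsto \sum_j u_{rj} \otimes x_{jt}$ and for the substitution $x_{rt} \mapsto \sum_j x_{rj} \otimes u_{jt}$. The following result sharpens \cite[Theorem 4.1]{Br}.

\begin{thm} \label{thm_arrays}
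Let $\{x_{rt}\}_{1 \le r,t \le n}$ be an array in a tracial C$^\ast$-probability space which is $H_n^+$-bi-invariant and invariant under free complexification, and let $x \ne 0$ be one of its entries. For every homogeneous polynomial $T$ of degree $d$ in the $x_{rt}$ and every $p \in 2\N \cup \{\infty\}$,
$$\|T\|_2 \le \|T\|_p \le \big(18\sqrt{d+1}\big)^{1-2/p}\,\frac{\|x\|_p}{\|x\|_2}\,\|T\|_2.$$
\end{thm}

\begin{proof}
Replace the index set $[n]$ by $[n]^2$ and the group $G$ by $G \times G$, and put $g(x_{rt}) = g(x_{rt}^*) = (g_r,g_t)$. These are distinct elements of order two. The proof of Lemma \ref{lem_grading}, applied to the rows and to the columns, shows that the entries are identically distributed and that $\varphi(w) = 0$ unless $g(w)$ is the identity. Two applications of Lemma \ref{lem_leinert} give
$$\Big\|\sum_{r,t} b_{rt}\,\lambda(g_r) \otimes \lambda(g_t)\Big\| \le 4\Big(\sum_{r,t}|b_{rt}|^2\Big)^{1/2} \qquad (b_{rt} \in \C).$$
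Section \ref{section_main} uses no other property of the group or of the $H^+$-invariance. The only change is that (\ref{eqn_AB}) becomes $\|B_k\| \le 4\|a\|_2$, so that $2+4L \le 5L$ is replaced by $2+8L \le 9L$.
\end{proof}

\begin{rem}
It is shown in the proof of \cite[Theorem 6.3]{Br} that the generators $u_{rt}$ of $L^\infty(U_n^+)$, the von Neumann algebra of the free unitary quantum group, satisfy the hypotheses of Theorem \ref{thm_arrays}, with $\|u_{11}\|_\infty \le 2\|u_{11}\|_2$. Homogeneous polynomials of degree $d$ in the $u_{rt}$ therefore satisfy $\|T\|_\infty \le 36\sqrt{d+1}\,\|T\|_2$. The constant obtained in \cite{Br} is $4^6(3e)^3\sqrt e$ in place of $36$.
\end{rem}

\end{document}
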